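\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OM}{\mathbf{OM}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ks}{\mathcal{K}}
\newcommand{\Lat}{\mathsf{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dn}{{\downarrow}}

\title{Incompleteness of Orthomodular Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Orthoframes were shown by Goldblatt \cite{Gol74} to provide a complete
relational semantics for orthologic. We answer in the negative his question
whether orthomodular logic is also determined by a class of orthoframes: some
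equation in three variables holds in all complete orthomodular lattices, but
not in all orthomodular lattices. Moreover, no effective list of further axioms
restores completeness, since the logic of orthomodular frames is
$\Pi^1_1$-hard. This strengthens Higuchi's recent theorem that orthomodular
lattices need not have completions \cite{Hig26}. We also show that the
quasi-equational theory of the lattice of closed subspaces of $\ell^2$ is
$\Pi^1_1$-complete. Two steps of the proofs resemble, in semantic form, the higher-order
assumptions of inception display calculi \cite{DGP}.
\end{abstract}

\section{Introduction}

Orthomodular logic is the standard propositional abstraction of the quantum
logic of Birkhoff and von Neumann \cite{BvN}. Its algebras are the
\emph{orthomodular lattices} (OMLs), of which the main example is the lattice
of closed subspaces of a Hilbert space. This lattice is determined by the
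orthogonality relation between nonzero vectors. More generally, any set with an
irreflexive and symmetric relation, called an \emph{orthoframe}, determines a
complete ortholattice, and every complete ortholattice arises in this way.

In \cite{Gol74}, Goldblatt proves that orthologic is complete for orthoframes.
For orthomodular logic, he obtains completeness only after restricting
valuations to a designated family of sets. The question whether this
restriction can be removed goes back to \cite{Gol74,Gol84}. In algebraic terms,
it asks whether the variety of OMLs is generated by its complete members.

The usual routes to a positive answer have been closed one after another:
\begin{itemize}
\item[(i)] OMLs are closed neither under MacNeille completions, as follows from
\cite{AA}, nor under canonical completions \cite{Har98}.
\item[(ii)] In \cite{Gol84}, it is shown that the orthoframes validating the
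orthomodular law do not form an elementary class.
\item[(iii)] In \cite{Hig26}, Higuchi constructs a three-generated OML which
embeds into no $\sigma$-complete OML, thereby solving the completion problem
\cite[Problem 1]{HW}.
\end{itemize}
The last of these is the closest earlier result, and it leaves Goldblatt's
question open. Indeed, a variety can be generated by complete algebras and
still contain algebras without completions, as the variety of MV-algebras does.

In this paper, we show that the equations valid in all complete OMLs form a
$\Pi^1_1$-hard set. Hence orthomodular logic is incomplete with respect to
orthoframes, and the logic of its frames has no recursive axiomatization. It
also follows that the \emph{free} OML on three generators lies outside the
variety generated by the $\sigma$-complete OMLs. Along the way, we determine
the exact complexity of the quasi-equational theory of Hilbert lattices, which
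was proved undecidable by Fritz \cite{Fri}.

Our notation for contracts comes from the inception display calculi of De Domenico, Greco and
Palmigiano \cite{DGP}, which build on Schroeder-Heister's higher-level rules
\cite{SH}. There, an inequality is traded for a \emph{contract}: a sequent
about a fresh variable, to be established by means of rules which are assumed
for that variable only. Two steps of our proof can be read as running this exchange backwards. When
the rules only bound the fresh variable from above, the variable can be
eliminated in favour of a term. This allows us to pack the hypotheses of a
quasi-equation into one sequent. When the rules are recursive, the variable can
be instantiated by a countable join. This yields an infinitary inference, with
which complete OMLs can verify that a tree is well-founded.

Several other ingredients have well-known sources. The calculus of Sasaki maps
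is due to Foulis \cite{Fou}. Groups are encoded in lattices through graphs of
linear maps in \cite{Lip}, and lattice presentations are turned into equations,
in the modular case, in \cite{Fre}. Our countermodels adapt Greechie's pasting
technique \cite{Gre}. That frame semantics can be too complex to axiomatize is
familiar from Thomason's work in modal logic \cite{Tho}.

\emph{Structure of the paper.} Section \ref{sec:prelim} recalls the background
on OMLs and introduces the two kinds of contracts. Section \ref{sec:quasi}
encodes well-foundedness by quasi-equations. Section \ref{sec:seq} converts
quasi-equations into sequents. The main theorem is derived in Section
\ref{sec:main}, and Section \ref{sec:concl} lists some remaining questions. The
pasting construction is verified in Appendix \ref{ap:paste}.

\section{Preliminaries}\label{sec:prelim}

For the facts on OMLs which are stated below without proof, we refer to
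\cite{Kal,Fou}.

\subsection{Orthomodular logic and its semantics}

\paragraph{Algebras.} An \emph{ortholattice} is a bounded lattice with an
order-reversing involution $'$ such that $x\wedge x'=0$. We write $x\perp y$
for $x\le y'$. An ortholattice is an OML if $x\le y$ and $y\wedge x'=0$ imply
$x=y$. It is \emph{$\sigma$-complete} if all countable joins exist. Each
\emph{interval} $[0,a]$ of an OML $L$ is an OML with orthocomplement
$x\mapsto a\wedge x'$, and is $\sigma$-complete if $L$ is. The OML of closed
subspaces of a complex Hilbert space $\Hs$ is denoted $\Lat(\Hs)$.

Elements $a,b$ of an OML \emph{commute} if $a=(a\wedge b)\vee(a\wedge b')$.
This relation is symmetric, and holds between comparable elements. Moreover:
\begin{itemize}
\item[(F1)] The elements commuting with $a$ form a subalgebra, and
$x\mapsto x\wedge a$ is a homomorphism from this subalgebra onto $[0,a]$.
\end{itemize}
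In an OML, $x=y$ iff $(x\vee y)\wedge(x\wedge y)'=0$. Hence every
quasi-equation can be effectively put in the form
$\rho=0\Rightarrow\tau=0$. Inequalities are regarded as equations.

\paragraph{Logic and frames.} A \emph{sequent} $\varphi\vdash\psi$ is a pair of
ortholattice terms, interpreted as $\varphi\le\psi$. \emph{Orthomodular logic}
$\OM$ is the set of sequents valid in all OMLs. It is recursively enumerable,
since OMLs form a finitely based variety.

An \emph{orthoframe} is a set with an irreflexive and symmetric relation
$\perp$. For a set $A$ of points, $A^\perp$ is the set of points orthogonal to
all members of $A$. The sets of this form are called \emph{closed}. They form a
complete ortholattice, in which meets are intersections and the orthocomplement
is $A\mapsto A^\perp$. A sequent is valid in the frame if it is valid in this
ortholattice. The frame is \emph{orthomodular} if this ortholattice is an OML,
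that is, if the frame validates $\OM$.

\subsection{Sasaki words}

The \emph{Sasaki map} of an element $a$ of an OML is
$s_a x=a\wedge(a'\vee x)$. It has the following properties.
\begin{itemize}
\item[(F2)] $s_ax\perp y$ iff $x\perp s_ay$. Consequently, $s_a$ preserves all
existing joins, and $s_ax=0$ iff $x\perp a$. Also, $s_ax=x$ iff $x\le a$.
\item[(F3)] $s_ax\le x$ iff $a$ and $x$ commute.
\item[(F4)] If $a$ and $b$ commute, then $s_as_b=s_{a\wedge b}=s_bs_a$.
\end{itemize}
A \emph{word} is a composite $W=s_{a_1}\cdots s_{a_n}$. Its \emph{letters}
$a_i$ may be elements or terms; in the latter case, $W\varphi$ is a term for
every term $\varphi$. If $W^*$ denotes the reversed word, then (F2) gives
\begin{equation}\label{eq:adj}
Wx\perp y\ \text{ iff }\ x\perp W^*y,
\qquad\qquad Wx=0\ \text{ iff }\ x\le (W^*1)'.
\end{equation}
In $\Lat(\Hs)$, let $\widehat W$ be the product of the orthogonal projections
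onto the letters of $W$. Then $Wx$ is the closure of $\widehat W[x]$.

\begin{lemma}\label{lem:three}
Let $Y$ be a word and let $p,q,y$ be elements of an OML.
\begin{enumerate}
\item Each of $Yy$, $Ys_py$, $Ys_{p'}y$ is below the join of the other two. In
particular, if one of them is $0$, then the other two are equal.
\item If $Ys_ps_{q'}y=0$ and $Ys_{p'}s_qy=0$, then $Ys_py=Ys_qy$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $Y$ preserves joins, we may assume that it is the identity. The
element $u=y\vee s_py$ satisfies $s_pu\le u$. Hence it commutes with $p$ and
with $p'$, and so $s_{p'}y\le s_{p'}u\le u$. Symmetrically,
$s_py\le y\vee s_{p'}y$. Finally, $v=(s_py\vee s_{p'}y)'$ commutes with $p$ by
(F1), so $v=s_pv\vee s_{p'}v$. Both joinands are orthogonal to $y$ by (F2).
Thus $y\le v'$.

(2) By (1), both sides are equal to $Ys_ps_qy$.
\end{proof}

\subsection{Contracts}

In \cite{DGP}, contracts are fulfilled by derivations, and are obtained from
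nested quasi-inequalities computed by the algorithm ALBA \cite{CP}. We only
need their reading as nested quasi-inequalities.

\begin{definition}
A \emph{contract} $[\varphi\vdash\psi]^{\mathcal R}_N$ consists of a variable
$N$, a sequent $\varphi\vdash\psi$ (its \emph{aim}), and a set $\mathcal R$ of
axioms and rules, which may contain a schematic variable $K$. Fix an OML and
values for all the other variables. A value of $N$ is \emph{admissible} if it
satisfies every member of $\mathcal R$ for all values of $K$. The contract
\emph{holds} if $\varphi\le\psi$ for every admissible value of $N$.
\end{definition}

The first kind of contract is equivalent to a sequent, by an instance of
Ackermann's lemma.

\begin{lemma}\label{lem:ack}
Let $\mathcal Z$ be a finite set of words and
$\mathcal R=\{ZN\vdash 0\mid Z\in\mathcal Z\}$. Suppose that $N$ occurs neither
in $\mathcal Z$ nor in $\psi$, and that $\varphi(N)$ is monotone in $N$. Then
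$[\varphi(N)\vdash\psi]^{\mathcal R}_N$ holds iff
$\varphi\big(\bigwedge_{Z\in\mathcal Z}(Z^*1)'\big)\le\psi$.
\end{lemma}

\begin{proof}
By \eqref{eq:adj}, this meet is the greatest admissible value of $N$.
\end{proof}

The second kind of contract has a recursive rule.

\begin{lemma}\label{lem:cyc}
Let $D$ be a word with $D^*=D$, and let $x\le D1$. Then
$[x\vdash N]^{\mathcal R}_N$ holds, where $\mathcal R$ consists of
\[
Dx\vdash N\qquad\text{and}\qquad\frac{K\vdash N}{DK\vdash N}\,.
\]
\end{lemma}

\begin{proof}
Assume that $Dx\le N$ and $DN\le N$, and put $y=(x\vee N)\wedge N'$. Then
$Dy\le Dx\vee DN\le N$. Since $y\perp DN$, we also have $Dy\perp N$. Hence
$Dy=0$, so $y\perp D1$, and in particular $y\perp x$. Thus $y$ is both below
and orthogonal to $x\vee N$. Therefore $y=0$, and orthomodularity gives
$x\vee N=N$.
\end{proof}

\begin{remark}
In a $\sigma$-complete OML, the value $N=\bigvee_{n\ge1}D^nx$ is admissible.
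Hence, from $D^nx\le f$ for all $n\geq 1$, one can infer $x\le f$. That the
mere existence of a countable join can force new relations in an OML is the
phenomenon exhibited in \cite{Hig26}, and we claim no novelty for it. What we
need in addition is to generate the infinitely many premises from finitely many
hypotheses, and then to dispose of these hypotheses.
\end{remark}

\section{Beyond recursively enumerable consequence}\label{sec:quasi}

In this section, we construct quasi-equations whose validity in
$\sigma$-complete OMLs expresses well-foundedness.

\subsection{Imposing relations on an orbit}

An identity between products of projections need not transfer from Hilbert
space to other OMLs. We show that finitely many equations enforce it along a
whole orbit. As in a two-arm interferometer, the two products are run in
parallel and made to cancel.

\begin{lemma}\label{lem:orbit}
Let $\mathcal A$ be a finite set of variables interpreted in $\Lat(\Hs)$. Call
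\emph{$\mathcal A$-word} a word whose letters are members of $\mathcal A$,
their orthocomplements, or $1$. Let $(V_j,W_j)$ be finitely many pairs of
$\mathcal A$-words such that $\widehat V_j=\lambda_j\widehat W_j$ for some real
$\lambda_j>0$. Then there is a finite set $\Sigma_0$ of equations, in the
variables of $\mathcal A$, a variable $c$ and some auxiliary variables, with
the following properties.
\begin{enumerate}
\item In every OML, $\Sigma_0$ implies $V_jUc=W_jUc$ for every $j$ and every
$\mathcal A$-word $U$.
\item For every $c_0\in\Lat(\Hs)$, the set $\Sigma_0$ is satisfied in
$\Lat(\Hs\otimes\C^2)$ by an assignment which sends each $\alpha\in\mathcal A$
to $\alpha\otimes\C^2$, and $c$ to $c_0\otimes\C(1,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since each pair can be given its own auxiliary variables, it suffices to treat
one pair $(V,W)$, with scalar $\lambda$. Padding with the letter $1$, write
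$V=s_{\alpha_1}\cdots s_{\alpha_n}$ and $W=s_{\beta_1}\cdots s_{\beta_n}$. Take
new variables $p,q,r$, and put
\[
\gamma_i=(\alpha_i\wedge p)\vee(\beta_i\wedge p'),\qquad
\Gamma=s_{\gamma_1}\cdots s_{\gamma_n},\qquad E=s_qs_ps_r.
\]
Let $\Sigma_0$ say that each of $p,q,r$ commutes with each member of
$\mathcal A$, and that
\[
s_r\Gamma q=0,\qquad Es_pc=c,\qquad Es_{p'}c=c.
\]

(1) By (F4), the maps $E$, $s_p$ and $s_{p'}$ commute with all
$\mathcal A$-words. Hence $y=Uc$ satisfies $Es_py=y=Es_{p'}y$. In particular
$y\le q$, so $E\Gamma y=0$, and Lemma \ref{lem:three} gives
$E\Gamma s_py=E\Gamma s_{p'}y$. By (F1), $\gamma_i$ commutes with $p$ and
$\gamma_i\wedge p=\alpha_i\wedge p$. Thus
$s_{\gamma_i}s_p=s_{\alpha_i}s_p=s_ps_{\alpha_i}$, whence $\Gamma s_p=Vs_p$.
Likewise $\Gamma s_{p'}=Ws_{p'}$. Therefore
\[
Vy=VEs_py=E\Gamma s_py=E\Gamma s_{p'}y=WEs_{p'}y=Wy.
\]

(2) Let $p,q,r$ be the tensor products of $\Hs$ with the lines spanned by
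$(1,0)$, $(1,1)$ and $(1,-\lambda)$, respectively. The commutation equations
clearly hold. The operator $\widehat\Gamma$ sends $\xi\otimes(1,1)$ to
$\widehat W\xi\otimes(\lambda,1)$, which is orthogonal to $r$. The last two
equations hold because $Es_p$ and $Es_{p'}$ act on the second tensor factor
only, where they send the line $\C(1,1)$ onto itself.
\end{proof}

\subsection{Encoding well-founded trees}

\paragraph{Trees.} For a set $A$ of finite sequences of integers, let
$\overline A$ be the least set which includes $A$, and which contains a
sequence $\theta$ whenever it contains its extensions $\theta i$ for all
$i\in\Z$. Then $\theta\in\overline A$ iff every infinite sequence of integers
has an initial segment $\eta$, possibly empty, with $\theta\eta\in A$. Indeed,
the sequences $\theta$ with the latter property satisfy both closure
conditions. Conversely, a sequence outside $\overline A$ can be extended step
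by step while staying outside $\overline A$.

By Kleene's normal form theorem \cite[Chapter 16]{Rog}, every $\Pi^1_1$ set has
the form $\{e\mid\text{every infinite sequence has an initial segment }\eta
\text{ with }R(e,\eta)\}$ for some recursive $R$. Choose $R$ for a
$\Pi^1_1$-complete set, and fix $A=\{e\eta\mid e\geq0,\ R(e,\eta)\}$. Then $A$
is recursive and $\overline A$ is $\Pi^1_1$-hard.

\paragraph{A group.} Let $F$ be the free group on $t,h,k$, and let $F_0$ be the
subgroup generated by $t,h$. Define $\xi_\theta\in F_0$ by $\xi_\emptyset=1$
and $\xi_{\theta i}=ht^i\xi_\theta$. By uniqueness of reduced words, the
elements $t^i\xi_\theta$ are distinct for distinct pairs $(i,\theta)$. They
form the submonoid $M$ generated by $t,t^{-1},h$, and $\{1\}\cup hM$ is the set
of all $\xi_\theta$.

\begin{lemma}\label{lem:group}
There are a finitely presented group $G\supseteq F$ and a finitely generated
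subgroup $H$ of $G$ such that, for all $\xi,\zeta\in F_0$:
\begin{enumerate}
\item $\xi H=\zeta H$ iff $\xi=\zeta$;
\item $\xi H=k\zeta H$ iff $\xi=\zeta=\xi_\theta$ for some $\theta\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B\le F$ be generated by the elements $\xi_\theta^{-1}k\xi_\theta$ with
$\theta\in A$. The HNN extension
$\langle F,u\mid u^{-1}\beta u=\beta\ (\beta\in B)\rangle$ is finitely
generated and recursively presented. By Higman's theorem \cite{Higman}, every
such group embeds into a finitely presented group $G$. Put $H=u^{-1}Fu$. By
Britton's lemma \cite[Chapter IV]{LS}, $F\cap H=B$.

The kernel of the retraction $F\to F_0$ which sends $k$ to $1$ is freely
generated by the elements $\xi^{-1}k\xi$ with $\xi\in F_0$, and it includes
$B$. Hence each of $\xi^{-1}\zeta\in B$ and $\xi^{-1}k\zeta\in B$ implies
$\xi=\zeta$. By freeness, $\xi^{-1}k\xi\in B$ iff it is one of the chosen
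generators of $B$.
\end{proof}

Fix a finite generating set $S$ of $G$ which is closed under inverses and
contains $t,h,k$, as well as a generating set $S_H$ of $H$. Fix also a finite
set $\mathcal W$ of strings over $S$ such that the relations $w=1$, for
$w\in\mathcal W$, present $G$ as a monoid.

\paragraph{Subspaces.} The group $G$ acts unitarily on $\Ks=\ell^2(G/H)$. Let
$\Hs=\Ks\oplus\Ks$, and let $J:\Ks\to\Hs$ be the isometry
$J\phi=(\phi,\phi)/\sqrt2$. We interpret the variables of
$\mathcal A=\{a,b\}\cup\{\ell_g\mid g\in S\}$ as
\[
a=\Ks\oplus0,\qquad b=J[\Ks],\qquad \ell_g=\{(\phi,2g\phi)\mid\phi\in\Ks\},
\]
and we define the words
\[
T_g=s_bs_{a'}s_{\ell_g}s_as_b,\qquad
T_{g_1\cdots g_n}=T_{g_1}\cdots T_{g_n},\qquad D=s_bs_{\ell_t}s_b.
\]
The projection onto $\ell_g$ has matrix
$\frac15\left(\begin{smallmatrix}1&2g^{-1}\\2g&4\end{smallmatrix}\right)$.
Hence
\begin{equation}\label{eq:values}
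\widehat T_g=\tfrac15JgJ^*,\qquad \widehat D=\tfrac1{10}J\Delta J^*,
\qquad\text{where }\Delta=5+2t+2t^{-1}.
\end{equation}
Write $D_{\alpha,\beta}=s_bs_\alpha s_{\ell_t}s_\beta s_b$ for
$\alpha,\beta\in\{a,a'\}$, so that $D_{a',a}=T_t$. The same matrix shows that
Lemma \ref{lem:orbit} applies to the pairs
\begin{equation}\label{eq:pairs}
(T_w,s_b)\ \ (w\in\mathcal W),\qquad (D_{a,a},s_b),\qquad (D_{a',a'},s_b),
\qquad (D_{a,a'},T_{t^{-1}}).
\end{equation}
Let $\Sigma_0$ be the resulting set of equations.

\begin{definition}
Take new variables $m,f$, and let $n$ abbreviate $c\vee T_hm$. The set $\Sigma$
consists of $\Sigma_0$ together with
\begin{gather}
c\le b,\qquad D1=b,\qquad T_gc=c\quad(g\in S_H),\label{eq:S1}\\
c\vee T_tm\vee T_{t^{-1}}m\vee T_hm\le m,\label{eq:S2}\\
n\wedge T_kn\le f,\label{eq:S3}\\
n\wedge DT_{h^{-1}}f\le f.\label{eq:S4}
\end{gather}
For a finite sequence $\theta$, let $Q_\theta$ be the quasi-equation
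$\Sigma\Rightarrow T_{\xi_\theta}c\le f$, where $\xi_\theta$ is spelled as a
reduced word.
\end{definition}

Since $\Sigma$ is finite and does not depend on $\theta$, the map
$\theta\mapsto Q_\theta$ is computable.

\begin{prop}\label{prop:valid}
If $\theta\in\overline A$, then $Q_\theta$ holds in every $\sigma$-complete
OML.
\end{prop}

\begin{proof}
Assume $\Sigma$. The elements $T_wc$, for $w$ a string over $S$, lie below $b$.
By Lemma \ref{lem:orbit}, each of them is fixed by $T_v$ for every
$v\in\mathcal W$. Hence the maps $T_g$ define an action of $G$ on the set of
these elements. Let $c_\gamma$ be the image of $c$ under $\gamma\in G$. By
\eqref{eq:S1}, it depends only on the coset $\gamma H$. By \eqref{eq:S2}, we
have $c_\gamma\le m$ for all $\gamma\in M$, and so $c_{\xi_\theta}\le n$ for
all $\theta$. Lemma \ref{lem:three}(1), applied twice, and the remaining pairs
in \eqref{eq:pairs} give
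\begin{equation}\label{eq:local}
Dc_\gamma\ \le\bigvee_{\alpha,\beta\in\{a,a'\}}D_{\alpha,\beta}\,c_\gamma
\ =\ c_{t^{-1}\gamma}\vee c_\gamma\vee c_{t\gamma}.
\end{equation}

It suffices to show that $\{\theta\mid c_{\xi_\theta}\le f\}$ satisfies the two
closure conditions defining $\overline A$. Fix $\theta$ and write
$\xi=\xi_\theta$. If $\theta\in A$, then $k\xi H=\xi H$, so
$c_\xi=T_kc_\xi\le n\wedge T_kn\le f$.

Now suppose that $c_{ht^i\xi}\le f$ for all $i\in\Z$, and put
$y=\bigvee_{i\in\Z}c_{t^i\xi}$. Then $y\le T_{h^{-1}}f$. Since $D$ preserves
joins, \eqref{eq:local} gives $Dy\le y$. Hence $N=Dy$ is admissible for the
contract of Lemma \ref{lem:cyc} with $x=c_\xi\le b=D1$. We obtain
$c_\xi\le Dy\le DT_{h^{-1}}f$, and \eqref{eq:S4} yields $c_\xi\le f$.
\end{proof}

\begin{prop}\label{prop:fail}
If $\theta\notin\overline A$, then $Q_\theta$ fails in $\Lat(\ell^2)$.
\end{prop}

\begin{proof}
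We work in the separable infinite-dimensional space $\Hs\otimes\C^2$. For
$X\subseteq G/H$, put $[X]=J[\ell^2(X)]\otimes\C(1,1)$. The map $X\mapsto[X]$
is a lattice embedding. Take the assignment of Lemma \ref{lem:orbit}(2) with
$c=[\{H\}]$. By \eqref{eq:values}, $T_g[X]=[gX]$. Let
\[
X_m=\{\gamma H\mid\gamma\in M\},\quad
X_n=\{\xi_\eta H\mid\eta\text{ any sequence}\},\quad
X_f=\{\xi_\eta H\mid\eta\in\overline A\},
\]
and put $m=[X_m]$ and $f=[X_f]$. Then $n=[X_n]$, and the conclusion of
$Q_\theta$ fails by Lemma \ref{lem:group}(1).

The operator $\Delta$ is invertible, as $\|2t+2t^{-1}\|<5$. Hence $D1=b$. The
rest of \eqref{eq:S1} and \eqref{eq:S2} is immediate, and \eqref{eq:S3} follows
from Lemma \ref{lem:group}(2).

Since $\Delta$ maps closed subspaces to closed subspaces, \eqref{eq:S4} amounts
to the following claim: if $\phi\in\ell^2(X_n)$ and
$\Delta^{-1}\phi\in\ell^2(h^{-1}X_f)$, then $\phi\in\ell^2(X_f)$. Suppose that
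$\phi(\xi_\eta H)\neq0$. By Lemma \ref{lem:group}(1), the cosets
$t^i\xi_\eta H$ are distinct, and only the one with $i=0$ belongs to $X_n$.
They span a copy of $\ell^2(\Z)$ which reduces $\Delta$, and on which
$\Delta^{-1}=\frac13\sum_{i\in\Z}(-\frac12)^{|i|}t^i$. Thus
\[
(\Delta^{-1}\phi)(t^i\xi_\eta H)
=\tfrac13\left(-\tfrac12\right)^{|i|}\phi(\xi_\eta H)\neq0
\qquad\text{for all }i\in\Z.
\]
It follows that $ht^i\xi_\eta H\in X_f$, that is, $\eta i\in\overline A$, for
all $i$. Hence $\eta\in\overline A$, as required.
\end{proof}

\section{From quasi-equations to sequents}\label{sec:seq}

Throughout this section, $Q$ is an arbitrary quasi-equation
$\rho=0\Rightarrow\tau=0$ in the variables $p_1,\dots,p_\nu$, and the letters
used in Section \ref{sec:quasi} are free for reuse. We construct a term which,
in every OML, cuts out an interval where the hypothesis of $Q$ is satisfied. We
then construct an orthomodular frame in which this interval is large enough to
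contain a given counterexample.

\subsection{Generating the sequent}

Take variables $x_0,\dots,x_\nu$. For a term $\varphi$ in $p_1,\dots,p_\nu$,
let $\varphi^\circ$ be obtained by replacing $p_i$ with $x_0\wedge x_i$, the
constant $1$ with $x_0$, and each orthocomplement $\psi'$ with
$x_0\wedge\psi'$. Thus $\varphi^\circ$ computes $\varphi$ in the interval
$[0,x_0]$.

Take further variables $b$, $r$, and $w_j$, $k_{ij}$, $l_{ij}$, $c_{ij}$,
$v_{ij}$, $v_{i,\nu+1}$ for $0\le i,j\le\nu$. When $i$ and $j$ are fixed, we
omit the double subscripts and write $x=x_i$, $w=w_j$ and $v^+=v_{i,j+1}$. For
each pair $(i,j)$, consider the ten words in Table \ref{tab}, where
$\langle\alpha,\beta,\gamma\rangle$ stands for $s_\alpha s_\beta s_\gamma$.

\begin{table}[h]
\centering
\begin{tabular}{|c|l|c|c|}
\hline
row & word & difference $\delta$ & $\delta$ is orthogonal to\\
\hline
0 & $\langle x,x_j,w\rangle$ & & \\
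1 & $\langle x,1,w\rangle$   & $x_j'$ & \\
2 & $\langle x,k',w\rangle$  & $k$ & $w$\\
3 & $\langle x,v,w\rangle$   & $m$ & $x$\\
4 & $\langle x,v,l'\rangle$  & $k$ & $v$\\
5 & $\langle x,v,c\rangle$   & $n$ & $z$\\
6 & $\langle x,v,b'\rangle$  & $o$ & $v$\\
7 & $\langle x,v,r\rangle$   & $g$ & $z$\\
8 & $\langle x,k',r\rangle$  & $m$ & $x$\\
9 & $\langle x,v^+,r\rangle$ & $a$ & $r$\\
\hline
\end{tabular}
\caption{The words for the pair $(i,j)$. The last two columns are used only in
Proposition \ref{prop:counter}.}\label{tab}
\end{table}

Consecutive words differ in one letter, so they have the form $Ys_pX$ and
$Ys_qX$. We call $Ys_ps_{q'}X$ and $Ys_{p'}s_qX$ the \emph{side words} of that
step.

\begin{definition}\label{def:natural}
Let $\mathcal Z$ consist of the side words of all steps, for all pairs $(i,j)$,
together with the words $s_{\rho^\circ}s_{x_j}s_{w_j}$ for $0\le j\le\nu$. Put
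\[
\mathcal R=\{ZN\vdash0\mid Z\in\mathcal Z\},\qquad
d(N)=\bigvee_{j=0}^{\nu}s_{x_j}s_{w_j}N.
\]
We let $Q^\natural$ be the sequent which, by Lemma \ref{lem:ack}, is equivalent
to the contract $[d(N)\vdash(\tau^\circ)']^{\mathcal R}_N$.
\end{definition}

Clearly, $Q^\natural$ is computable from $Q$.

\begin{prop}\label{prop:sound}
If $Q$ holds in every interval of an OML $L$, then $Q^\natural$ is valid in
$L$.
\end{prop}

\begin{proof}
Fix any assignment and an admissible value of $N$. Put
$d_j=s_{x_j}s_{w_j}N$ and $d=d(N)$. By Lemma \ref{lem:three}(2), the ten words
for $(i,j)$ take the same value at $N$. Rows 0, 7 and 9 give
\[
s_{x_i}d_j=s_{x_i}s_{v_{ij}}s_rN=s_{x_i}s_{v_{i,j+1}}s_rN.
\]
Hence $s_{x_i}d_j$ does not depend on $j$, and so it equals $s_{x_i}d_i=d_i$.
Thus $s_{x_i}d\le d$. By (F3), $d$ commutes with every $x_i$, and therefore
with $\rho^\circ$ and $\tau^\circ$. The remaining words of $\mathcal Z$ ensure
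that $d\perp\rho^\circ$.

By (F1), the values of $\rho^\circ$ and $\tau^\circ$ in $[0,d]$ at the elements
$x_i\wedge d$ are $\rho^\circ\wedge d=0$ and $\tau^\circ\wedge d$. These are
the values of $\rho$ and $\tau$ under one assignment in the interval
$[0,x_0\wedge d]$, where $Q$ holds. Hence $\tau^\circ\wedge d=0$. Since $d$ and
$\tau^\circ$ commute, $d\le(\tau^\circ)'$.
\end{proof}

\subsection{Building the countermodel}

\begin{definition}\label{def:diagram}
Let $L$ be a complete OML, and let $e\in L$ with $e\ne1$. A \emph{diagram} over
$(L,e)$ is a finite simple graph in which some vertices $P$, called
\emph{ports}, carry labels $\lambda(P)\in L$ with $0<\lambda(P)\le e$, such
that:
\begin{itemize}
\item[(D1)] there is no cycle of length $4$, that is, distinct vertices have at
most one common neighbour;
\item[(D2)] every vertex and every edge lies in a triangle;
\item[(D3)] distinct ports are at distance at least $4$, and if their distance
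is $4$, then the meet of their labels is $0$.
\end{itemize}
The other vertices are called \emph{inner}. For an inner vertex $u$, we put
$\lambda(u)=\lambda(P)$ if $u$ is adjacent to a port $P$, which is then unique,
and $\lambda(u)=0$ otherwise.
\end{definition}

The following lemma is proved in Appendix \ref{ap:paste}.

\begin{lemma}\label{lem:paste}
For every diagram over $(L,e)$, there are an orthomodular frame with lattice of
closed sets $L^+$, an embedding $\iota:L\to L^+$, and an element
$\bar u\in L^+$ for each vertex $u$, such that:
\begin{enumerate}
\item $\bar P=\iota(\lambda(P))$ for every port $P$;
\item the three elements assigned to any triangle are pairwise orthogonal and
have join $1$;
\item inner vertices are assigned atoms, and two such atoms are orthogonal only
if the vertices are adjacent;
\item $\iota(y)\wedge\bar u'=\iota(y\wedge\lambda(u))$ for every inner vertex
$u$ and every $y\le e$.
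\end{enumerate}
\end{lemma}

We now define the graph to be used. For $0\le i,j\le\nu$, it has \emph{global}
vertices $P_i$, $R_j$, $w_j$, $b$, $g$, $r$, $z$, and \emph{local} vertices
$a_{ij}$, $c_{ij}$, $k_{ij}$, $l_{ij}$, $m_{ij}$, $n_{ij}$, $o_{ij}$, $v_{ij}$,
$v_{i,\nu+1}$. Its ports are the $P_i$ and the $R_j$. With subscripts omitted
as before, its edges are, for every $(i,j)$, those of the triangles
\[
\{v,m,k\},\quad\{k,a,v^+\},\quad\{w,k,l\},\quad\{l,n,c\},\quad\{c,o,b\},\quad
\{b,g,r\},
\]
together with
\[
\{m,P_i\},\quad\{w,R_j\},\quad\{a,r\},\quad\{o,v\},\quad\{n,z\},\quad\{g,z\}.
\]
Call this graph $\mathcal G_0$. The graph $\mathcal G$ is obtained by adding,
for each edge which lies in no triangle, a new vertex adjacent to its two ends.

\begin{lemma}\label{lem:graph}
The graph $\mathcal G$ satisfies (D1) and (D2). Each $P_i$ is at distance $4$
from each $R_j$, and any other two distinct ports are at distance at least $5$.
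\end{lemma}

\begin{proof}
Condition (D2) holds by construction. Each added vertex joins two adjacent
vertices which had no common neighbour, so it creates no $4$-cycle and changes
no distance. It therefore suffices to consider $\mathcal G_0$.

In the subgraph on the local vertices, every cycle lies either in a triangle
$\{k,a,v^+\}$, or in a pentagon $v,k,l,c,o$ with the triangles $\{v,m,k\}$ and
$\{l,n,c\}$ attached to two of its edges. These cycles have length $3$, $5$,
$6$ or $7$. The only cycle on global vertices is the triangle $\{b,g,r\}$. The
edges between global and local vertices are listed below. After each local
vertex, we give its local neighbours in brackets.
\[
\begin{array}{c|l}
P_i & m\ [v,k]\quad\text{for all }j\\
w_j & k\ [v,m,a,v^+,l],\quad l\ [k,n,c]\quad\text{for all }i\\
b & c\ [l,n,o],\quad o\ [c,v]\quad\text{for all }i,j\\
r & a\ [k,v^+]\quad\text{for all }i,j\\
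z & n\ [l,c]\quad\text{for all }i,j
\end{array}
\]
No local vertex has two global neighbours. Hence a $4$-cycle with vertices of
both kinds has either exactly one global vertex, or exactly two, which are
adjacent. The first case is impossible, since the bracketed sets belonging to
any one global vertex are pairwise disjoint. In the second case the two global
vertices must be $b$ and $r$, but no vertex $a$ is adjacent to a vertex $c$ or
$o$. This proves (D1).

The vertices at distance $1$ from $P_i$ are the $m_{ij}$, and those at distance
$2$ are the $v_{ij}$ and $k_{ij}$ with $j\le\nu$. The only vertex at distance
$1$ from $R_j$ is $w_j$, and those at distance $2$ are the $k_{ij}$ and
$l_{ij}$. The claim on distances follows.
\end{proof}

\begin{prop}\label{prop:counter}
If $Q$ fails in some $\Lat(\Hs)$, then $Q^\natural$ fails in some orthomodular
frame.
\end{prop}

\begin{proof}
Let $p_1,\dots,p_\nu\in\Lat(\Hs)$ refute $Q$. Let $\pi_0=0$, let $\pi_i$ be the
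projection onto $p_i'$ for $i\ge1$, and let $y_i\in\Lat(\Hs\oplus\Hs)$ be the
graph of $\pi_i$. Then $y_0=\Hs\oplus0$, and $y_0\wedge y_i=p_i\oplus0$ for
$i\geq1$. Hence $\rho^\circ=0$ and $\tau^\circ\neq0$ at $y_0,\dots,y_\nu$.
Moreover,
\begin{equation}\label{eq:position}
y_i\wedge y_j'=0\qquad\text{for all }i,j.
\end{equation}
Indeed, if $(\xi,\pi_i\xi)$ is orthogonal to $y_j$, then $\xi=-\pi_j\pi_i\xi$.
Thus $\xi=\pi_j\xi$ and $\|\xi\|^2=-\langle\pi_i\xi,\xi\rangle\le0$.

Let $L=\Lat(\Hs\oplus\Hs)\times\{0,1\}$ and $e=(1,0)$. Label the ports of
$\mathcal G$ by $\lambda(P_i)=(y_i,0)$ and $\lambda(R_j)=(y_j',0)$. By Lemma
\ref{lem:graph} and \eqref{eq:position}, this is a diagram over $(L,e)$. Take
$L^+$ as in Lemma \ref{lem:paste}, identify $L$ with its image, and write $u$
for $\bar u$. Interpret $x_i$ as $P_i=(y_i,0)$, and every other variable of
$Q^\natural$ as the vertex of the same name. Then $\rho^\circ=0$ and
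$0\neq\tau^\circ\le x_0$.

We claim that $N=z$ is admissible. The words $s_{\rho^\circ}s_{x_j}s_{w_j}$
vanish because $\rho^\circ=0$. Consider a step from $Ys_pX$ to $Ys_qX$ in Table
\ref{tab}. Lemma \ref{lem:paste}(2) gives the orthogonal decompositions
\[
k'=v\vee m=a\vee v^+,\qquad l'=w\vee k=n\vee c,\qquad b'=c\vee o=g\vee r.
\]
Hence $p$ and $q$ are comparable, and the larger is the orthogonal join of the
smaller and the element $\delta$ listed in the row where the step ends. By
(F4), one side word is the zero map and the other equals $Ys_\delta X$. In rows
2--9, either $\delta$ is orthogonal to a neighbouring letter, or it is the
rightmost letter and is orthogonal to $z$. In both cases $Ys_\delta Xz=0$. As
to row 1, computing in $L$ gives $s_{x_j'}x_i\le(y_j',0)=R_j$, and
$R_j\perp w_j$. By (F2), $s_{x_j'}w_j\perp x_i$, and so
$s_{x_i}s_{x_j'}s_{w_j}z=0$. This proves the claim.

Since $w_0$ is an atom which is not orthogonal to $z$, we have $s_{w_0}z=w_0$.
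By Lemma \ref{lem:paste}(4), $x_0\wedge w_0'=x_0\wedge\lambda(R_0)=0$, so
$s_{x_0}w_0=x_0$. Thus $d(z)\ge x_0\ge\tau^\circ\neq0$, and the contract of
Definition \ref{def:natural} does not hold.
\end{proof}

\section{Incompleteness}\label{sec:main}

\begin{thm}\label{thm:main}
For every finite sequence $\theta$ of integers, the following are equivalent:
\begin{enumerate}
\item $\theta\in\overline A$;
\item $Q_\theta^\natural$ is valid in every $\sigma$-complete OML;
\item $Q_\theta^\natural$ is valid in every orthomodular frame, that is, in
every complete OML.
\end{enumerate}
Hence the equational theories of complete OMLs and of $\sigma$-complete OMLs
are $\Pi^1_1$-hard. In particular, the logic of orthomodular frames is not
recursively axiomatizable.
\end{thm}

\begin{proof}
Intervals of $\sigma$-complete OMLs are $\sigma$-complete, so (1) implies (2)
by Propositions \ref{prop:valid} and \ref{prop:sound}. Clearly (2) implies (3).
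Propositions \ref{prop:fail} and \ref{prop:counter} show that (3) implies (1).
Finally, $\theta\mapsto Q_\theta^\natural$ is computable and $\overline A$ is
$\Pi^1_1$-hard.
\end{proof}

\begin{thm}\label{thm:incomplete}
Some sequent in three variables is valid in all $\sigma$-complete OMLs and does
not belong to $\OM$. Hence $\OM$ is not the logic of any class of orthoframes,
and the free OML on three generators does not belong to the variety generated
by the $\sigma$-complete OMLs.
\end{thm}

\begin{proof}
The set $\{\theta\mid Q_\theta^\natural\in\OM\}$ is recursively enumerable, and
is included in $\overline A$ by Theorem \ref{thm:main}. Since $\overline A$ is
not recursively enumerable, the inclusion is proper. Thus some
$Q_\theta^\natural$ is valid in all $\sigma$-complete OMLs, and fails at the
generators of the free OML on countably many generators.

By \cite{Har02}, this free OML embeds into the free OML on three generators.
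Substitute for each variable of $Q_\theta^\natural$ a term representing its
image. The resulting sequent is still valid in all $\sigma$-complete OMLs, and
it fails in the free OML on three generators. Every orthoframe which validates
$\OM$ is orthomodular, and therefore validates this sequent.
\end{proof}

\begin{remark}
The number three is optimal. The free OML on two generators is finite
\cite{Kal}, hence complete, so every sequent in two variables which is valid in
all orthomodular frames belongs to $\OM$.
\end{remark}

\begin{corollary}
The quasi-equational theory of $\Lat(\ell^2)$ is $\Pi^1_1$-complete.
\end{corollary}

\begin{proof}
Hardness follows from Propositions \ref{prop:valid} and \ref{prop:fail}. For
the upper bound, code projections by their matrices. Being a projection is an
arithmetical property of the matrix. The graphs of the ortholattice operations
are arithmetical as well, since the meet of projections $\pi_1$ and $\pi_2$ is
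the strong limit of $(\pi_1\pi_2)^n$. A quasi-equation is valid iff it is
satisfied by every assignment of projection matrices to its subterms which
respects the operations. This condition is $\Pi^1_1$, uniformly in the
quasi-equation.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that orthomodular frames validate strictly more than orthomodular
logic, and that the difference cannot be axiomatized recursively. Two steps of the argument
are phrased as contracts in the sense of \cite{DGP}. One has a recursive rule,
and is the only point at which countable joins are needed to prove validity.
The other has no recursive rule, and can therefore be folded back into a
sequent.

Some questions remain. The sequent of Theorem \ref{thm:incomplete} is obtained
by a computability argument, and we have not exhibited a short one. We do not
know the exact complexity of the logic of orthomodular frames, for which
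Theorem \ref{thm:main} gives only a lower bound. Nor do we know whether
complete and $\sigma$-complete OMLs generate the same variety.

\appendix

\section{Pasting a diagram to a complete OML}\label{ap:paste}

We prove Lemma \ref{lem:paste}. For $y\in L$, let $\dn y$ be the set of nonzero
elements below $y$. If an inner vertex $u$ is adjacent to a port $P$, let $u^*$
be the third vertex of the unique triangle containing $u$ and $P$.

\paragraph{The frame.} The points are the nonzero elements of $L$ and the inner
vertices. Two elements of $L$ are orthogonal if they are so in $L$. Two inner
vertices are orthogonal if they are adjacent. An element $y$ and an inner
vertex $u$ are orthogonal if $y\le\lambda(u)$. Let $L^+$ be the complete
ortholattice of closed sets, which are the intersections of sets $p^\perp$ with
$p$ a point. Each $p^\perp$ meets $L$ in a set of the form $\dn y$. Since $L$
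is complete, so does every closed set.

\paragraph{The embedding.} Let $\iota(1)$ be the set of all points, and for
$y\ne1$ let
\[
\iota(y)=(y')^\perp=\dn y\cup\{u\text{ inner}\mid y'\le\lambda(u)\}.
\]
This formula shows that $\iota$ is injective and preserves meets. If $y\le e$,
then $\iota(y)=\dn y$, because $y$ and $y'$ cannot both lie below $e$. In
particular, $\iota(0)=\emptyset$.

Let $y\ne0,1$. Since $y\in\iota(y)$, we have
$\iota(y)^\perp\subseteq\iota(y')$. Conversely, the points of $\dn y$ are
orthogonal to all of $\iota(y')$, and those of $\dn y'$ to all of $\iota(y)$.
The sets $\iota(y)$ and $\iota(y')$ cannot both contain vertices, as this would
give $y',y\le e$. Hence $\iota(y)^\perp=\iota(y')$, and $\iota$ is an embedding
of ortholattices.

\paragraph{Closed sets.} Let $u$ be an inner vertex. Then $u^\perp$ consists of
$\dn\lambda(u)$ and the inner neighbours of $u$. We compute
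$u^\perp\cap p^\perp$ for each point $p\neq u$.
\begin{itemize}
\item[(a)] Let $p$ be a vertex. If $u$ and $p$ have no common inner neighbour,
the intersection is $\dn(\lambda(u)\wedge\lambda(p))$. If they have one, say
$c$, the intersection is $\{c\}$. Indeed, if both $u$ and $p$ are adjacent to
ports, then these ports are distinct by (D1) and at distance at most $4$, so
$\lambda(u)\wedge\lambda(p)=0$ by (D3).
\item[(b)] Let $p\in L$, and let $u$ be adjacent to a port. By (D1) and (D3),
$u^*$ is the only inner neighbour of $u$ which is adjacent to a port. Hence the
intersection is $\dn(p'\wedge\lambda(u))$, with $u^*$ added if
$p\le\lambda(u)$.
\item[(c)] Let $p\in L$, and let $u$ be adjacent to no port. The intersection
consists of the neighbours $c$ of $u$ with $p\le\lambda(c)$. By (D1), two such
neighbours would be adjacent to distinct ports. These would be at distance at
most $4$ and have labels above $p\neq0$, contradicting (D3). So there is at
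most one such $c$.
\end{itemize}
In all cases, the following holds:
\begin{itemize}
\item[$(*)$] $u^\perp\cap p^\perp$ is included in $\{c\}$ for some inner
neighbour $c$ of $u$, or else $u$ is adjacent to a port and
$u^\perp\cap p^\perp\subseteq\{u^*\}\cup\dn\lambda(u)$.
\end{itemize}
Call a set \emph{small} if it has the form $\{c\}\cup\dn y$, with $c$ inner and
$y\le\lambda(c)$. A closed set outside the image of $\iota$ is included in some
$u^\perp$ with $u$ inner. By $(*)$, it is either $u^\perp$ itself or small.

\paragraph{Items (1)--(4).} Put $\bar u=\{u\}$ for inner $u$, and
$\bar P=\dn\lambda(P)=\iota(\lambda(P))$ for ports $P$. For every triangle
$\{u_1,u_2,u_3\}$, we have $\bar u_1^\perp\cap\bar u_2^\perp=\bar u_3$. This
follows from (a) if $u_1$ and $u_2$ are inner, and from (b) with $p=\lambda(P)$
if one of them is a port $P$. By (D2), every $\bar u$ is therefore closed.
Items (1)--(4) are now immediate.

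\paragraph{Orthomodularity.} Let $A\subsetneq B$ be closed sets. We must find a
point in $B\cap A^\perp$. This is trivial if $A$ is empty or $B$ is the set of
all points, so we exclude these cases.

\emph{Case 1: $B=\{c\}\cup\dn y$ is small.} If $c\notin A$, take $c$.
Otherwise $A=\{c\}\cup\dn y_0$ with $y_0<y$, and we take $y\wedge y_0'$, which
is nonzero because $L$ is orthomodular.

\emph{Case 2: $B=\iota(y)$ with $y\neq1$.} If $A$ is in the image of $\iota$,
use the orthomodularity of $L$. Otherwise
$A\subseteq u^\perp\cap(y')^\perp$ for some inner $u$, so $A=\{c\}\cup\dn y_0$
is small by $(*)$. Since $c\in B$, we have $0\ne y'\le\lambda(c)$. Hence $c$ is
adjacent to a port, and $\lambda(c^*)=\lambda(c)$. Thus
$c^*\in B\cap A^\perp$.

\emph{Case 3: $B=u^\perp$ with $u$ inner.} Then
$A\subseteq u^\perp\cap p^\perp$ for some point $p\ne u$, and $(*)$ applies. If
$A=\{c\}$ for a vertex $c$, let $v$ be the third vertex of the triangle on $u$
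and $c$, and take any point of $\bar v$. Otherwise $u$ is adjacent to a port,
and $A$ is $\dn y_0$ or $\{u^*\}\cup\dn y_0$ for some $y_0\le\lambda(u)$. In
the former case take $u^*$. In the latter case take $\lambda(u)\wedge y_0'$.
This element is nonzero, since $y_0=\lambda(u)$ would give $A^\perp=\{u\}$ by
(b), and hence $A=B$.

These cases are exhaustive, so $L^+$ is orthomodular. \qed

\end{document}
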